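\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CnZn}{[\mathbb{C}^n/\mathbb{Z}_n]}
\newcommand{\KP}{K\mathbb{P}^{n-1}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\DD}{\mathsf{D}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Conifold singularities in every dimension]{Higher genus Gromov-Witten theory of toric Calabi-Yau $n$-folds: \\ Conifold singularities}
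\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading conifold singularity of the higher genus equivariant Gromov-Witten theory of toric Calabi-Yau orbifolds of any dimension $n$. It is universal. The Bernoulli numbers of the threefold case are replaced by the coefficients of Painlev\'e I for $n=4$, by those of the Tracy-Widom distribution for $n=5$, and by integrals of negative spin Theta classes for all odd $n\geq 5$. For $\CnZn$ and $\KP$ with $n\geq4$, we obtain the large degree asymptotics of the Gromov-Witten invariants in every genus $g\geq2$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $n\geq3$ and let $\mathbb{Z}_n$ act on $\C^n$ by scalars. The orbifold $\CnZn$ and its crepant resolution $\KP$ are toric Calabi-Yau $n$-folds. The diagonal torus of $SL_n$ acts on both and preserves their volume forms. Let $\lambda_1,\ldots,\lambda_n$ be the equivariant parameters and $e_k$ their elementary symmetric functions, so that $e_1=0$.

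For $g\geq2$, we normalize the equivariant Gromov-Witten potential as
\begin{equation}\label{eq:N}
\mathcal F_g=\sum_{d\geq1}N_{g,d}Q^d,\qquad
N_{g,d}=\begin{cases}
(-n)^{-nd}\,\langle\ \rangle_{g,0,d}&\text{for }\KP,\\[1mm]
\dfrac{(-n)^{nd}}{(nd)!}\,\langle\phi_1,\ldots,\phi_1\rangle_{g,nd}&\text{for }\CnZn,
\end{cases}
\end{equation}
where $\phi_1$ is the twisted sector of age one. The moduli spaces involved are compact, so $N_{g,d}$ is a symmetric polynomial of degree $(n-3)(g-1)$ in $\lambda$. For $\mm=(m_2,\ldots,m_n)$, put $e^\mm=\prod e_k^{m_k}$, $|\mm|=\sum m_k$ and $\wt\mm=\sum km_k$. We denote the coefficients of $e^\mm$ by $N_{g,d,\mm}$ and $\mathcal F_{g,\mm}$. Throughout the paper,
\[
\nu=\frac{n-1}{2}.
\]

Genlik and Tseng \cite{GT} proved finite generation and holomorphic anomaly equations for $\CnZn$ at a special value of $\lambda$. This carries one half of the method of \cite{BCOV} to all dimensions. Such equations say nothing about the holomorphic ambiguity, and the other half of the method is a boundary condition at the conifold point. For threefolds, this condition says that the genus $g$ potential has the universal singularity
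\[
\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}
\]
in the vanishing period $t$ \cite{GV,HKQ}. We do not know of any earlier result or conjecture giving an analogue for general toric Calabi-Yau $n$-folds with $n>3$ and $g\geq 2$.

We show that in every dimension the singularity is governed by the curve
\begin{equation}\label{eq:curve}
f(v)=-\frac tv+\sum_{k=2}^{r}\gamma_k\frac{v^{k-1}}{k-1},\qquad y(v)=\frac{v^\nu}{\nu}.
\end{equation}
Its genus $g$ free energy is defined in Section \ref{sec:model}. We denote it by $\cc_{n,g}$ when $f=v-1/v$, and by $\PP_g(\gamma_2,\ldots,\gamma_n)$ when $t=1$ and $r=n$.

\begin{thm*}[Conifold singularities and large degree asymptotics]
Let $g\geq2$.
\begin{enumerate}
\item (=Theorem \ref{thm:toric}) Let $X$ be a semi-projective toric Calabi-Yau orbifold of dimension $n\geq3$ with generic Calabi-Yau equivariant parameters. At a conifold point $\Delta=0$ of the mirror, the genus $g$ potential $F_g$ in any regular frame satisfies
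\[
\lim_{\Delta\to0}\Delta^{(n+1)(g-1)/2}F_g=\cc_{n,g}\,\kappa^{g-1},
\]
where $\kappa\neq0$ is an explicit invariant of the node which is independent of $g$.

\item (=Theorems \ref{thm:scaling} and \ref{thm:degree}) Let $n\geq4$. Then $\PP_g=\sum\mathsf p_{g,\mm}\gamma^\mm$ is a polynomial of weight $(n-3)(g-1)$, in which $\gamma_2^{(n-3)(g-1)/2}$ has coefficient $\cc_{n,g}$. For $\KP$ and $\CnZn$ we have, as $d\to\infty$,
\[
N_{g,d,\mm}=\left(n^{g-1}\mathsf p_{g,\mm}+o(1)\right)\frac{\chi^{\rho}\,d^{\rho-1}}{(\rho-1)!}\,Q_c^{-d},\qquad\rho=2g-2+|\mm|.
\]
The constants $Q_c$ and $\chi$ are given by the mirror map, see \eqref{eq:Qc}.

\item (=Theorem \ref{thm:odd} and Corollary \ref{cor:TW}) Let $n\geq5$ be odd. Then $\PP_g$ is a generating function of descendant integrals of the Theta class $\Theta^\nu$. For $n=5$, it is the genus $g$ Br\'ezin-Gross-Witten free energy with times $t_1=\gamma_2$, $t_2=\gamma_4$, and the GUE Tracy-Widom distribution $F_{\rm TW}$ satisfies
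\[
\log F_{\rm TW}(-t)\sim-\frac{t^3}{12}-\frac{\log t}{8}+\mathrm{const}+\sum_{g\geq2}2^{g-1}\cc_{5,g}\,t^{3-3g}.
\]

\item (=Theorem \ref{thm:even}) Let $n\geq4$ be even. Then $\cc_{n,g}$ vanishes for even $g$ and is an explicit integral of kappa classes for odd $g$. For $n=4$ and odd $g$, it is the Painlev\'e I coefficient
\[
\cc_{4,g}=(-1)^{(g-1)/2}\,2^{3-2g}\,\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}.
\]
\end{enumerate}
\end{thm*}

For example, $K\mathbb P^4$ and $[\C^5/\mathbb Z_5]$ have $N_{2,d}\sim\frac{15}{256}e_2\chi^3d^2Q_c^{-d}$. As $n\to\infty$, the numbers $\cc_{n,g}$ recover the Weil-Petersson volumes, see Proposition \ref{prop:WP}.

Like the conifold condition for threefolds, part (1) concerns the potentials after a change of polarization. We do not claim that the large radius polarization is regular for every toric $X$. Part (2) concerns the Gromov-Witten invariants themselves. Our results identify leading singularities, and we do not claim that the subleading poles vanish when $n>3$.

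The proofs take a scaling limit of the Givental-Teleman graph sum \cite{Gi,Te} in which the loop variable $z$ tends to zero together with $\Delta$. For part (2), the main difficulty is to control the Birkhoff factorization near the conifold point and on the whole disc $|Q|\leq Q_c$. This is done in Section \ref{sec:zero}, using semipositivity of Hodge bundles. The graph sums are set up in Section \ref{sec:graph}, and their limits are taken in Section \ref{sec:con}. The universal constants are computed in Section \ref{sec:const}.

For threefolds, the pole order was bounded for $K\mathbb P^2$ in \cite{CI}. The conifold gap was proved for $K\mathbb P^2$ in \cite{Br}, for the quintic in \cite{CGYZ}, and in the toric case in \cite{CCFZ}. Genus one invariants of fourfolds and fivefolds are studied in \cite{KP,PZ}, and equivariant invariants of fivefolds in all genera in \cite{BS}. Givental's formula is combined with singularity analysis in \cite{GTX}, where Painlev\'e I governs the large degree invariants of $\mathbb P^2$. Relations of Painlev\'e II to topological recursion and to the Br\'ezin-Gross-Witten tau function are known \cite{BE,BR}, and a resemblance between deformed Theta classes and the threefold gap is remarked on in \cite{CGG}.

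\section{Genus zero theory}\label{sec:zero}

In this section $n\geq4$, and $X$ is $\KP$ or $\CnZn$. When two formulas are given, the first is for $\KP$.

\subsection{Mirror theorem}
For $0\leq k<n$, let $\phi_k$ be the power $p^k$ of the hyperplane class, where $\prod(p+\lambda_i)=0$, or the unit of the sector of age $k$. Give $\phi_k$ and $e_k$ degree $k$, and give $z$ degree $1$. With the sign of $z$ reversed, the $I$-functions are
\[
I=\sum_{d\geq0}x^{d-p/z}\frac{\prod_{k=0}^{nd-1}(p-kz/n)}{\prod_{i}\prod_{k=1}^d(p+\lambda_i-kz)},\qquad
I=\sum_{k\geq0}\frac{\vartheta^k\,\phi_{k\bmod n}}{k!\,(-z)^k}\prod_{\substack{0\leq b<k/n\\ b-k/n\in\mathbb Z}}\prod_i(\lambda_i+bz),
\]
where $x=(-n/\vartheta)^n$. Put $D=x\frac{d}{dx}$, $H=-zD$ and $\Delta=1-x$. Both functions are annihilated by the Picard-Fuchs operator
\begin{equation}\label{eq:PF}
\mathcal L=\prod_{i=1}^n(H+\lambda_i)-x\prod_{k=0}^{n-1}\Big(H-\frac{kz}n\Big)=\Delta H^n+\nu zxH^{n-1}+\cdots.
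\end{equation}
The conifold point is $x=1$, where the exponents are $0,1,\ldots,n-2$ and $\nu$.

The mirror map $\tau$ is defined by $I=1-\tau\phi_1/z+O(z^{-2})$. The variable in \eqref{eq:N} is $Q=e^\tau$ or $Q=(-\tau/n)^n$. Let $w=x$ or $w=1/x$, and put
\begin{equation}\label{eq:h}
h(w)=\sum_{d\geq0}\frac{(1/n)_d}{d!}\,\mu_dw^d,\qquad
\mu_d=\prod_{k=2}^{n-1}\frac{(k/n)_d}{(1)_d}\quad\text{or}\quad\mu_d=\prod_{k=2}^{n-1}\frac{(1/n)_d}{(k/n)_d},
\end{equation}
where $(a)_d$ is the rising factorial. Then
\[
Q=w\exp\int_0^w\frac{h(s)-1}{s}\,ds\qquad\text{or}\qquad Q=w\tilde h(w)^n,\quad\tilde h(w)=\int_0^1h(s^nw)\,ds.
\]
Thus $wQ'/Q$ equals $h$ or $h/\tilde h$. The coefficients of $h$ are $O(d^{-\nu})$ and $\nu>1$, so we may define
\begin{equation}\label{eq:Qc}
Q_c=Q|_{x=1},\qquad\chi=D\log Q\,|_{x=1}.
\end{equation}

Put $C_1=D\tau$. The mirror theorem (\cite{CCIT1}, see also \cite[Section 1]{GT}) states that $I=\mathbb S(1)$, where the $\mathbb S$-operator satisfies
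\begin{equation}\label{eq:QDE}
\mathbb S(\phi)=\phi+O(z^{-1}),\qquad H\,\mathbb S(\phi)=\mathbb S(C_1\phi_1\bullet\phi).
\end{equation}
The evaluation maps are proper, so the quantum product $\bullet$ is homogeneous and polynomial in the $e_k$. For $1\leq j<n$, write
\[
\phi_1\bullet\phi_{j-1}=Y_j\phi_j+(\text{multiples of }\phi_0,\ldots,\phi_{j-2}).
\]
Put $Y_n=1$ and $C_j=C_1Y_j$. By induction, \eqref{eq:QDE} gives differential operators
\begin{equation}\label{eq:Pk}
P_k=(C_1\cdots C_k)^{-1}H^k+\cdots\quad\text{with}\quad P_kI=\mathbb S(\phi_k),\qquad0\leq k<n.
\end{equation}
They are homogeneous polynomials of degree $k$ in $H,z,e_2,\ldots,e_n$, with functions of $x$ as coefficients. At $\lambda=0$ we have $P_k=C_k^{-1}H\cdots C_1^{-1}H$.

\subsection{Quantum product}

\begin{lem}\label{lem:pos}
Each $Y_j$ is a power series in $Q$ with constant term $1$ and non-negative coefficients. Moreover,
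\begin{equation}\label{eq:prod}
Y_j=Y_{n+1-j},\qquad\prod_{j=1}^nY_j=\frac1{(1-w)h(w)^n}.
\end{equation}
\end{lem}

\begin{proof}
We have $Y_1=Y_n=1$. Let $2\leq j\leq n-1$ and $\lambda=0$. For $\CnZn$,
\[
Y_j=n\sum_{d\geq0}\frac{\tau^{nd}}{(nd)!}\langle\phi_1,\phi_{j-1},\phi_{n-j},\phi_1,\ldots,\phi_1\rangle_{0,nd+3}.
\]
The obstruction bundle has rank $nd$. Its dual is a sum of eigenbundles of the Hodge bundle of the admissible cover, so it is nef. Chern classes of nef bundles are numerically non-negative \cite[Theorem 8.2.1]{La}. Hence the invariant has sign $(-1)^{nd}$, as required.

For $\KP$,
\[
Y_j=1-n\sum_{d\geq1}d\,(-n)^{-nd}Q^d\langle p^{j-1},p^{n-j}\rangle_{0,2,d}.
\]
The obstruction bundle has rank $nd-1$. Its dual is $\pi_*(\omega_\pi\otimes L)$, where $L$ is the pull-back of $\mathcal O(n)$ to the universal curve. It suffices to show that this bundle is nef on a family over a smooth projective curve. After a base change, normalize the family. Taking residues at the generic nodes presents the bundle as an extension of a sum of restrictions of $L$ to sections, which are nef, by the sum of the analogous bundles of the components. A contracted component contributes zero. For any other component, resolve its rational double points and take the double cover branched along a general member of $|L^2|$. The bundle is a direct summand of the direct image of the relative canonical bundle of this cover, which is nef by \cite{Fu}.

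Both formulas show that $Y_j=Y_{n+1-j}$. By \eqref{eq:Pk}, the Wronskian of the components of $I$ is $\prod C_j^{n-j}=(\prod_{j=1}^nC_j)^\nu$. By \eqref{eq:PF}, it is a constant multiple of $\Delta^{-\nu}$. Since $C_1^n$ equals $h^n$ or $wh^n$, the product formula follows.
\end{proof}

The identities \eqref{eq:prod} are known, see \cite[Appendix B]{GT}. We use them together with positivity to exclude unwanted singularities. A \emph{dented disc} is a domain
\[
\mathfrak D=\{Q\neq Q_c:\ |Q|<Q_c+\eta,\ |\arg(Q-Q_c)|>\pi/4\},\qquad\eta>0.
\]
Let $\Omega=\C\setminus[1,\infty)$. The $Y_j$ are ratios of Wronskians of solutions of \eqref{eq:PF} at $\lambda=0$. So they are meromorphic in $w\in\Omega$, and as $w\to1$ in $\Omega$ we have
\begin{equation}\label{eq:alpha}
C_j\sim c_j\Delta^{-\alpha_j}(\log\Delta)^{k_j},\qquad\Delta\,DC_j/C_j\to\alpha_j,
\end{equation}
with $c_j\neq0$ and $k_j\in\mathbb Z$. Here $\alpha_j\in\mathbb Z$ for odd $n$, and $\alpha_j\in\frac12\mathbb Z$ for even $n$.

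\begin{lem}\label{lem:disc}
The inverse mirror map extends to a holomorphic map $w:\mathfrak D\to\Omega$ on a dented disc, and $\Delta\sim(1-Q/Q_c)/\chi$ as $Q\to Q_c$. The functions $h$ and $Y_j$ have neither zeros nor poles on $\mathfrak D$.
\end{lem}

\begin{proof}
For $0<a<b$, the numbers $(a)_d/(b)_d$ are the moments of a beta distribution. So \eqref{eq:h} gives $h(w)=\int_0^1(1-sw)^{-1/n}d\mu(s)$ for a probability measure $\mu$. In the upper half plane, $h$ and $\tilde h$ therefore have arguments in $[0,\pi/n]$ and moduli at least $\cos(\pi/n)(1+|w|)^{-1/n}$. Hence $\operatorname{Re}(wQ'/Q)>0$ on $\Omega$ and on both sides of the cut. Thus $Q$ has no critical point, vanishes only at $w=0$, and has strictly increasing modulus along every ray.

As $w\to1$ we have $Q-Q_c\sim|\chi|Q_c(w-1)$, because $\nu>1$. As $w\to\infty$ we have $wQ'/Q\to0$. Indeed, for $\KP$ the exponents of $D\tau$ there are positive. For $\CnZn$, the function $\tau$ is a polynomial in $\log w$ up to decaying terms, and this polynomial is non-zero since $|Q|$ increases. It follows that $\liminf_{w\to\infty}|Q|>Q_c$.

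So for small $\eta$, no boundary value of $Q$ lies in $\mathfrak D$. Then $Q^{-1}(\mathfrak D)\to\mathfrak D$ is proper and unramified with one point over $0$, hence an isomorphism. No point of $\Omega$ maps to $Q_c$, since the real numbers just below $Q_c$ already have preimages in $(0,1)$. Therefore $w\to1$ as $Q\to Q_c$. This proves the first assertion.

By Lemma \ref{lem:pos}, $Y_j$ is dominated coefficientwise by the product in \eqref{eq:prod}. So it converges for $|Q|<Q_c$ and is $O((Q_c-|Q|)^{-1})$ there. Its poles on the circle $|Q|=Q_c$ are therefore at most simple. By \eqref{eq:QDE}, $-C_j$ is $D$ of a meromorphic function, namely the coefficient of $\phi_j/z$ in $P_{j-1}I$ for $j<n$. So $Y_j$ has no simple poles. Hence it has no poles for $|Q|\leq Q_c$, $Q\neq Q_c$, and by \eqref{eq:prod} it has no zeros there either. In view of \eqref{eq:alpha}, it remains only to decrease $\eta$.
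\end{proof}

\subsection{Birkhoff factorization}
We rewrite $P_k$ in a basis adapted to the conifold point. Put $\ell=\lfloor n/2\rfloor+1$. Let $a_k$ be $0$, $\frac12$ or $1$ according as $k<n/2$, $k=n/2$ or $k>n/2$. Define
\[
\DD_0=1,\qquad\DD_k=\Delta^{a_k-a_{k-1}}H\,\DD_{k-1}\quad\text{for }1\leq k\leq\ell.
\]
The operator $H^{n-\ell}\DD_\ell$ has polynomial coefficients, and its two leading terms are those of \eqref{eq:PF}. Moving powers of $H$ to the left, we can therefore write
\[
\mathcal L=H^{n-\ell}\DD_\ell+\sum_{k=\ell}^{n-1}H^{n-1-k}B_k,
\]
where the $B_k$ are homogeneous operators of order less than $\ell$ with coefficients polynomial in $x,z,e$. We can arrange that
\begin{equation}\label{eq:Bk}
B_k\equiv e_{k-\ell+2}H^{\ell-1}\pmod{z^2}\qquad\text{for }k\leq n-2.
\end{equation}
Define $\DD_{k+1}=H\DD_k+B_k$ for $\ell\leq k<n$. Then $\DD_k=\Delta^{a_k}H^k+\cdots$ and $\DD_n=\mathcal L$. Write
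\[
P_k=\sum_{j\leq k}\beta_{kj}\DD_j,
\]
where $\beta_{kj}$ is a homogeneous polynomial of degree $k-j$ in $z,e_2,\ldots,e_n$.

Call a function \emph{slow} if it is $O(|\Delta|^{-\delta})$ for every $\delta>0$ as $\Delta\to0$. In this section the limit is taken in $\Omega$.

\begin{lem}\label{lem:slow}
The coefficients of the $\beta_{kj}$ and the functions $\beta_{kk}^{-1}$ are slow. If $n$ is odd, then $\beta_{\ell,\ell-1}/(z\beta_{\ell\ell})\to0$. The coefficients of the $P_k$ continue holomorphically along all paths in $\mathfrak D\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $M_{ji,\mm}(x)$ be the coefficient of $e^\mm z^{j-i-\wt\mm}\phi_i$ in $\DD_jI$. At $z=1$, the vector $M=(\DD_jI)_{j<n}$ satisfies a system
\[
dM/dx=\big(\mathsf N/\Delta+O(|\Delta|^{-1/2})\big)M
\]
with coefficients polynomial in $e$. The matrix $\mathsf N$ is constant and nilpotent. It is zero for even $n$, and for odd $n$ its only entry comes from $H\DD_{\ell-1}=\DD_\ell/\Delta$. So each $M_{ji,\mm}$ is bounded by a power of $|\log\Delta|$.

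By \eqref{eq:Pk}, we have $\beta_{kk}^{-1}=\Delta^{a_k}C_1\cdots C_k$ and
\[
W_k:=\det(M_{ji,0})_{i,j\leq k}=\prod_{j\leq k}\beta_{jj}^{-1}.
\]
We now find the exponents in \eqref{eq:alpha}. The function $C_1$ has a finite non-zero limit, and $Y_j\geq1$ for $0<w<1$. So $\alpha_j\geq0$. By \eqref{eq:prod}, we have $\sum\alpha_j=1$ and $\alpha_j=\alpha_{n+1-j}$. For odd $n$ this forces $\alpha_\ell=1$. For even $n$ it forces $\alpha_j=\alpha_{n+1-j}=\frac12$ for one $j\leq n/2$, and $j=n/2$ because $W_j$ is slow. In both cases $\alpha_1+\cdots+\alpha_k=a_k$. Hence $\beta_{kk}^{\pm1}$ and $W_k^{-1}$ are slow.

Take the coefficient of $e^\mm$ in $P_kI=\phi_k+O(z^{-1})$. The terms with $\phi_i$, $i\leq k-\wt\mm$, form a square linear system for the coefficients of $e^\mm$ in $\beta_{kj}$, $j\leq k-\wt\mm$. Its determinant is $W_{k-\wt\mm}$. Its right-hand side involves only the $M_{ji,\mm'}$ and coefficients of the $\beta_{kj}$ of lower weight. By induction, all coefficients of the $\beta_{kj}$ are polynomials in the $M_{ji,\mm'}$ and the $W_i^{-1}$. This proves that they are slow, and with Lemma \ref{lem:disc} it proves the last assertion. Finally, for odd $n$,
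\[
\frac{\beta_{\ell,\ell-1}}{z\beta_{\ell\ell}}=\sum_{j<\ell}(\ell-j)\,\Delta\frac{DC_j}{C_j}\longrightarrow\sum_{j<\ell}(\ell-j)\alpha_j=0.\qedhere
\]
\end{proof}

\section{Formula for potentials}\label{sec:graph}

\subsection{Graphs and frames}
Equip $\C[\![z]\!]^N$ with the pairing $(a,b)=\sum_ia_i(z)b_i(-z)$. A \emph{frame} is a subspace $V$ which maps isomorphically to $\C^N$ at $z=0$ and on which the pairing is independent of $z$. Let $\varphi_1,\ldots,\varphi_N\in V$ lift the unit vectors, and put
\[
E_{ij}(z,z')=\frac{\delta_{ij}-\sum_k\varphi_{k,i}(z)\varphi_{k,j}(z')}{z+z'}.
\]
Let $\yy\in\C[\![z]\!]^N$ have entries $\yy_i(z)=\yy_i(0)\exp(-\sum_{k\geq1}s_{ik}z^k)$ with $\yy_i(0)\neq0$. For $g\geq2$, define
\begin{equation}\label{eq:graph}
F_g(\yy,V)=\sum_{\Gamma,\,i}\frac1{|\mathrm{Aut}\,\Gamma|}\int_{\prod\Mb_{g_{\mathfrak v},n_{\mathfrak v}}}
\prod_{\mathfrak v}\frac{\exp\big(\sum_ks_{i(\mathfrak v)k}\kappa_k\big)}{\yy_{i(\mathfrak v)}(0)^{2g_{\mathfrak v}-2+n_{\mathfrak v}}}
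\prod_{\text{edges }\mathfrak v\mathfrak v'}E_{i(\mathfrak v)i(\mathfrak v')}(\psi,\psi').
\end{equation}
Here $\Gamma$ runs over stable graphs of genus $g$ without legs, and $i$ runs over labelings of the vertices by $1,\ldots,N$.

The sum is a polynomial in the $\yy_i(0)^{-1}$, finitely many $s_{ik}$, and finitely many coefficients of the $\varphi_k$. In particular, it is continuous when a basis of $V$ converges coefficientwise to a basis of a frame. Counting dimensions gives
\begin{equation}\label{eq:hom}
F_g\big(c\,\yy(\epsilon z),V(\epsilon z)\big)=c^{2-2g}\epsilon^{3g-3}F_g(\yy,V).
\end{equation}

\subsection{Oscillatory integrals}
Let $W$ be a function of $m$ variables with $N$ non-degenerate critical points and critical values $u_i$. For a top form $\omega$, let $A_i(\omega)\in\C[\![z]\!]$ be the formal stationary phase expansion of
\[
(2\pi z)^{-m/2}\int e^{-(W-u_i)/z}\omega
\]
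at the $i$-th critical point. It is defined up to a sign which does not affect \eqref{eq:graph}. These expansions are compatible with changes of variables, iterated integration, integration by parts and differentiation in parameters. In a family, put $\nabla=d-z^{-1}\mathrm{diag}(du_i)$. A family of frames is \emph{flat} if $\nabla V\subset V+z^{-1}V$.

Let $X$ be a semi-projective toric Calabi-Yau orbifold of dimension $n$. Its fan is the cone over a regular triangulation of a lattice polytope $\Pi\subset\mathbb R^{n-1}$. Let $\mu\in\C^{n-1}$ be the equivariant parameter of the torus preserving the volume form. The mirror of $X$ is
\begin{equation}\label{eq:LG}
W=X_0\,\mathcal P_q(\xi)-\mu\cdot\xi,\qquad
\mathcal P_q(\xi)=\sum_{b\in\Pi\cap\mathbb Z^{n-1}}q_be^{b\cdot\xi},\qquad
\yy=A\Big(\frac{dX_0}{X_0}\,d\xi\Big),
\end{equation}
where $(X_0,e^\xi)\in(\C^*)^n$. We use the following known result, which rests on \cite{Gi,Zo}.

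\begin{thm}[{\cite[Theorem 1.1]{CCIT2}, \cite[Proposition 5.23]{Ir}}]\label{thm:mirror}
For generic $\mu$ and generic $q$ near the large radius point of $X$, the function $W$ has $N=\dim H^*_{\rm orb}(X)$ critical points, all non-degenerate. Write the $R$-matrix of $X$ in normalized idempotents. Then $V^{\rm GW}=R^{-1}(z)H^*_{\rm orb}(X)$ is a flat frame, the functions $e^{-u_i/z}(R^{-1}(z)\phi)_i$ solve the quantum differential equation, and $R^{-1}(z)1=\yy$. Under the mirror map, the genus $g$ Gromov-Witten potential of $X$ equals $F_g(\yy,V^{\rm GW})$.
\end{thm}

The equality $R^{-1}(z)1=\yy$ uses that the $I$-function is $1+O(z^{-1})$ in the Calabi-Yau case.

The coefficients of $\yy$ are algebraic functions of $q$. For any flat frame $V$, we call $F_g(\yy,V)$ the \emph{genus $g$ potential of $X$ in the frame $V$}. It is obtained from the Gromov-Witten classes by $R$-matrix actions and analytic continuation. This is the change of polarization of \cite{BCOV,CI}.

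\subsection{The local model}\label{sec:model}
Let $f$ be as in \eqref{eq:curve}, with $t\gamma_r\neq0$ and $r$ distinct critical points. For $j\in\nu+\mathbb Z$, put $[j]=A(v^j\,dv/v)\in\C[\![z]\!]^r$, the phase being $f$. If $n$ is even, we fix a branch of $v^{1/2}$ at each critical point. Differentiation and integration by parts give
\begin{equation}\label{eq:rel}
z\nabla_{\partial/\partial t}[j]=[j-1],\qquad t[j-1]+\sum_k\gamma_k[j+k-1]=jz[j].
\end{equation}

\begin{lem}
The $r$ vectors $[j]$ with $-1<j\leq r-1$ span a frame $V_f$.
\end{lem}

\begin{proof}
At $z=0$ they form a rescaled Vandermonde matrix. For one-forms $\omega,\omega'$ we have
\[
(A(\omega),A(\omega'))=\sum_{k\geq0}(-z)^k\sum_{df=0}\Res\ \omega\,\Big(\frac d{df}\Big)^k\frac{\omega'}{df},
\]
as one checks on monomials in a Morse coordinate. For $[j]$ and $[j']$, the form under the residue is rational. It is $O(v^{j+j'+k+1})dv/v$ at $0$ and $O(v^{j+j'-(k+1)(r-1)})dv/v$ at $\infty$. So the terms with $k\geq1$ vanish, except possibly when $k=1$ and $j=j'=r-1$. That term vanishes because $([j],[j])$ is even in $z$.
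\end{proof}

The \emph{free energy} of \eqref{eq:curve} is $\mathfrak F_g(t,\gamma)=F_g([\nu],V_f)$. By \eqref{eq:hom}, it is homogeneous of degree $2-2g$ in $(t,\gamma)$. We set
\[
\cc_{n,g}=\mathfrak F_g(1,1)\quad\text{for }r=2,\qquad\PP_g(\gamma)=\mathfrak F_g(1,\gamma)\quad\text{for }r=n.
\]
For $r=2$, rescaling $v$ gives
\begin{equation}\label{eq:r2}
\mathfrak F_g(t,\gamma_2)=\cc_{n,g}\big(\gamma_2^{\nu-1}t^{-\nu-1}\big)^{g-1}.
\end{equation}
For $f=v-s/v$ the critical points are $v_\pm=\pm\sqrt{-s}$, and the expansion of the Bessel function $K_j$ gives
\begin{equation}\label{eq:bessel}
[j]_\pm=\frac{v_\pm^j}{\sqrt{2v_\pm}}\,\mathcal K_j\Big(\frac z{2v_\pm}\Big),\qquad
\mathcal K_j(z)=\sum_{k\geq0}\frac{z^k}{8^kk!}\prod_{i=1}^k\big(4j^2-(2i-1)^2\big).
\end{equation}
Since $\mathcal K_{\pm1/2}=1$, we have $V_f=\C^2$ when $r=2$ and $n$ is even.

\section{Conifold singularities}\label{sec:con}

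\subsection{Toric Calabi-Yau orbifolds}
We call $q_c$ a \emph{conifold point} if the following conditions hold:
\begin{enumerate}
\item $\mathcal P_{q_c}$ has Newton polytope $\Pi$;
\item for each proper face of $\Pi$, the restriction of $\mathcal P_{q_c}$ to that face has no singular zero in the torus;
\item $\mathcal P_{q_c}$ has exactly one singular zero in the torus, and its Hessian matrix $\Hess$ in $\xi$ is invertible there.
\end{enumerate}
For $q$ near $q_c$, let $-\Delta(q)$ be the critical value of $\mathcal P_q$ near the node. Put
\[
a=-\tfrac12\,\mu^T\Hess^{-1}\mu,\qquad\kappa=a^{(n-3)/2}\det\Hess.
\]
We take $\mu$ generic. In particular, $a\neq0$.

\begin{lem}\label{lem:normal}
As $q\to q_c$, exactly two critical points of $W$, labeled $\pm$, escape to infinity. The others converge to non-degenerate critical points. There are holomorphic functions $u(q)$ and $s(q)=(a+o(1))\Delta$, and a series $G(v,z,q)$ in $z$ with coefficients holomorphic near $(v,q)=(0,q_c)$, such that
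\[
u_\pm=u\pm2\sqrt{-s},\qquad\yy_\pm=A_\pm\big(G\,v^\nu\,dv/v\big),
\]
the phase being $v-s/v$. The number $G_0=G(0,0,q_c)$ satisfies $G_0^{-2}=a^{n-1}\det\Hess$.
\end{lem}

\begin{proof}
The critical point equations are $\mathcal P_q=0$ and $X_0\,\partial_\xi\mathcal P_q=\mu$. Suppose that $e^\xi$ leaves the torus along an arc of solutions with $q\to q_c$. The leading coefficients of the arc give a zero of the restriction of $\mathcal P_{q_c}$ to a proper face. The gradient at that zero is non-zero, parallel to the face, and proportional to $\mu$. This is impossible for generic $\mu$. By Sard's theorem, the critical points of $W$ at $q_c$ are non-degenerate for generic $\mu$. So it remains to study the region where $\xi$ is near the node and $\eta=1/X_0$ is small.

There, $\mathcal P_q-\eta\,\mu\cdot\xi$ has a unique critical point in $\xi$. Its critical value $U(\eta,q)$ is holomorphic, with $U(0,q)=-\Delta$ and $\frac12\partial_\eta^2U(0,q_c)=a$. Stationary phase in $\xi$ leaves a one-dimensional integral with phase $U/\eta$ and form
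\begin{equation}\label{eq:amp}
\eta^\nu\sum_{k\geq0}g_k(\eta,q)(z\eta)^k\,\frac{d\eta}\eta,\qquad g_0(0,q_c)^{-2}=\det\Hess,
\end{equation}
where the $g_k$ are holomorphic. The critical points are the two small zeros of $\eta\,\partial_\eta U-U$, and they are distinct for $\Delta\neq0$. The critical values are the values of $\partial_\eta U$ at these zeros. So they have the form $u\pm2\sqrt{-s}$ with $u$ and $s$ holomorphic.

The function $(U-u\eta)^2+4s\eta^2$ vanishes doubly at both critical points, and it vanishes to order four in $\eta$ at $q_c$. By Weierstrass division, it has a holomorphic square root $J$ which equals $a\eta^2+\cdots$ at $q_c$. The ratio $J/(\eta\,\partial_\eta U-U)$ is a unit with value $1$ at $(0,q_c)$, so $J(0,q)=\Delta$. Put $v=(U-u\eta+J)/2\eta$. Then $v$ is holomorphic, and its product with $(U-u\eta-J)/2\eta=-\Delta/\eta+\cdots$ equals $-s$. Hence
\[
v|_{\eta=0}=0,\qquad s=\Delta\,\partial_\eta v|_{\eta=0},\qquad U/\eta=u+v-s/v.
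\]
Since $v=a\eta+\cdots$ at $q_c$, we can use $v$ as the coordinate in \eqref{eq:amp}.
\end{proof}

Restrict to a disc through $q_c$ with coordinate $s$. Consider the frame
\[
V^0=V_{v-s/v}\oplus\C^{N-2}.
\]
For even $n$, let $b$ be its basis of unit vectors. For odd $n$, let $b$ consist of $b_0=[0]$, $b_1=[1]$ and the last $N-2$ unit vectors. Put $\theta=s\frac d{ds}$. For odd $n$, \eqref{eq:rel} gives $z\nabla_\theta b=b\,\mathsf A$, where $\mathsf A$ is independent of $z$ and
\begin{equation}\label{eq:A}
\mathsf A_{10}=-1,\qquad\text{all other entries of $\mathsf A$ are $O(s)$}.
\end{equation}
Thus $V^0$ is flat. In the basis $b$, the connection has a logarithmic pole with nilpotent residue for odd $n$. For even $n$ it has no pole in the coordinate $\sqrt s$. So $b$ is a basis of Deligne's canonical extension.

Let $V$ be a flat frame along a ray $s\to0$. It has a unique basis
\[
b\,(1+\mathsf G_1z+\mathsf G_2z^2+\cdots).
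\]
We call $V$ \emph{regular} if all entries of the matrices $\mathsf G_k$ are slow. This includes $V^0$, and every flat frame which extends across the conifold point in the canonical extension.

\begin{thm}\label{thm:toric}
Let $X$ be a semi-projective toric Calabi-Yau orbifold of dimension $n\geq3$. Let $q_c$ be a conifold point and let $\mu$ be generic. For every regular flat frame $V$ and every $g\geq2$,
\[
\lim_{\Delta\to0}\Delta^{(n+1)(g-1)/2}F_g(\yy,V)=\cc_{n,g}\,\kappa^{g-1}.
\]
\end{thm}

Half-integer powers occur only if $n$ and $g$ are both even, and then $\cc_{n,g}=0$ by Theorem \ref{thm:even}.

\begin{proof}
Put $\epsilon=\sqrt s$. We claim that $V(\epsilon z)\to V_{v-1/v}\oplus\C^{N-2}$. For even $n$ this is clear, since $\epsilon^k\mathsf G_k\to0$.

Let $n$ be odd. By \eqref{eq:bessel}, the vectors $\epsilon^{1/2}b_0(\epsilon z)$ and $\epsilon^{-1/2}b_1(\epsilon z)$ are independent of $s$. In this rescaled basis, each entry of $\mathsf G_k$ is multiplied by a positive power of $\epsilon$, with the single exception of $S=(\mathsf G_1)_{01}$. We use flatness to show that $S\to0$. With $\mathsf G=1+\sum\mathsf G_kz^k$, flatness reads
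\[
\mathsf A\mathsf G+z\,\theta\mathsf G=\mathsf G(\mathsf A'+z\mathsf A'')
\]
for matrices $\mathsf A',\mathsf A''$ independent of $z$. The coefficients of $1,z,z^2$ give
\[
\theta\mathsf G_1=[\mathsf G_2,\mathsf A]+\mathsf G_1[\mathsf A,\mathsf G_1].
\]
By \eqref{eq:A}, the $(0,1)$ entry of this equation is $\theta S+S^2=O(|s|^{1/2})$. Write $S=\theta Z/Z$. Then $\theta^2Z=O(|s|^{1/2})Z$, which is an exponentially small perturbation of $\theta^2Z=0$ in the variable $\log s$. So $Z=c_1\log s+c_0+o(1)$ and $\theta Z=c_1+o(1)$, with $(c_0,c_1)\neq(0,0)$. Hence $S\to0$, and the claim follows.

By Lemma \ref{lem:normal}, the $\pm$ components of $G_0^{-1}\epsilon^{1/2-\nu}\yy(\epsilon z)$ converge to those of $[\nu]$ for $v-1/v$. For the other components, the constant term tends to infinity and the $s_{ik}$ tend to zero. By stability, each graph in \eqref{eq:graph} with a label other than $\pm$ then contributes zero in the limit. So \eqref{eq:hom} gives
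\[
F_g(\yy,V)=\big(G_0^2s^{\nu+1}\big)^{1-g}\big(\cc_{n,g}+o(1)\big).
\]
Substituting $G_0$ and $s$ from Lemma \ref{lem:normal} finishes the proof.
\end{proof}

\subsection{The double scaling limit}
We return to $\KP$ and $\CnZn$ with $n\geq4$ and $\Delta=1-x$. Their common mirror \eqref{eq:LG} can be written as
\begin{equation}\label{eq:W}
W=\frac1v\Big(x^{1/n}\sum_{i=1}^ne^{\xi_i}-n\Big)-\sum_{i=1}^n\lambda_i\xi_i,\qquad\sum_{i=1}^n\xi_i=0.
\end{equation}
Its critical points correspond to the roots of $\prod(1+\lambda_iv)=x$. By Theorem \ref{thm:mirror}, the frame $V^{\rm GW}$ is spanned by the vectors $P_k\yy$, where differential operators act through $\nabla$. Moreover,
\begin{equation}\label{eq:Fg}
F_g(\yy,V^{\rm GW})=N_{g,0}(\lambda)+\sum_\mm\mathcal F_{g,\mm}\,e^\mm.
\end{equation}
By localization, the constant term $N_{g,0}$ is a rational function of degree $(n-3)(g-1)$ which is regular where the $\lambda_i$ are distinct and non-zero.

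The left-hand side of \eqref{eq:Fg} is holomorphic wherever the $P_k$ are holomorphic and there are $n$ distinct critical points. For each $x\neq0,1$, the second condition holds for generic $\lambda$. By Lemma \ref{lem:slow} and interpolation in $\lambda$, each $\mathcal F_{g,\mm}$ converges and extends holomorphically to $\mathfrak D$.

\begin{thm}\label{thm:scaling}
Let $n\geq4$ and $g\geq2$. Then $\PP_g=\sum\mathsf p_{g,\mm}\gamma^\mm$ is a polynomial of weight $(n-3)(g-1)$. If this weight is even, the coefficient of $\gamma_2^{(n-3)(g-1)/2}$ is $\cc_{n,g}$. For $\KP$ and $\CnZn$, as $Q\to Q_c$ in $\mathfrak D$,
\[
\Delta^{2g-2+|\mm|}\,\mathcal F_{g,\mm}\longrightarrow n^{g-1}\mathsf p_{g,\mm}.
\]
\end{thm}

\begin{proof}
Fix a generic $\gamma$. Put $\Delta=\epsilon t$ and $e_k=\epsilon\gamma_k$, and replace $z$ by $\epsilon z$. We let $\epsilon\to0$ with $t$ near $1$. Then $H$ becomes $z(1-\epsilon t)\partial_t$.

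\emph{The vertices.} The critical point of \eqref{eq:W} in $\xi$ near $0$ is given by $x^{1/n}e^{\xi_i}=\sigma+\lambda_iv$, where $\prod(\sigma+\lambda_iv)=x$. The critical value and the stationary phase coefficients are symmetric in the $\lambda_i$, hence holomorphic in $\epsilon$. The critical value is a Laurent series in $v$ without constant term, and its derivative in $v$ is
\[
-\frac{n(\sigma-1)}{v^2}=\epsilon\,\frac{t+\sum\gamma_kv^k}{v^2}+O(\epsilon^2).
\]
So it equals $\epsilon f+O(\epsilon^2)$, where $f$ is given by \eqref{eq:curve} with $r=n$. The Hessian of $\sum e^{\xi_i}$ at $0$ has determinant $n$. As in \eqref{eq:amp}, we obtain
\begin{equation}\label{eq:ylim}
(n\epsilon)^{1/2}\,\yy(\epsilon z)=[\nu]+O(\epsilon),
\end{equation}
and the $u_i/\epsilon$ converge to the critical values of $f$. These limits are holomorphic in $t$, so they may be differentiated.

\emph{The edges.} Let $\mathbf b_k=n^{1/2}\epsilon^{1/2-a_k}(\DD_k\yy)(\epsilon z)$. We claim that
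\begin{equation}\label{eq:blim}
\mathbf b_k\to t^{a_k}[\nu-k]\quad\text{for }k<\ell,\qquad
\mathbf b_k\to-\sum_{i=k-\ell+2}^n\gamma_i[\nu-k+i]\quad\text{for }\ell\leq k<n.
\end{equation}
The first formula follows from \eqref{eq:rel}. The limit of $\mathbf b_\ell$ is $t[-1]$ for odd $n$ and $t[-\frac32]+\frac z2[-\frac12]$ for even $n$. Applying \eqref{eq:rel} with $j=0$ or $j=-\frac12$ gives the case $k=\ell$. By \eqref{eq:Bk}, we pass from $k$ to $k+1$ by lowering all indices by one and adding $\gamma_{k-\ell+2}[\nu-\ell+1]$. The added term cancels the first summand, and the claim follows.

All indices in \eqref{eq:blim} lie in $(-1,n-1]$, and the largest indices of the $n$ limit vectors are distinct. Since $\gamma_n\neq0$, these vectors form a basis of $V_f$.

Now set $t=1$. The frame $V^{\rm GW}(\epsilon z)$ has the basis
\[
\mathbf b'_k=\mathbf b_k+\sum_{j<k}\epsilon^{a_j-a_k}\frac{\beta_{kj}}{\beta_{kk}}\mathbf b_j.
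\]
By Lemma \ref{lem:slow}, a monomial $z^ie^\mm$ of $\beta_{kj}$ contributes a slow function times $\epsilon^{i+|\mm|+a_j-a_k}$. The exponent is at least $\frac12$ unless $a_j=0$, $a_k=1$ and the monomial is $z$ or $e_{k-j}$. The monomial $z$ occurs in this way only for odd $n$ and $(k,j)=(\ell,\ell-1)$. Its coefficient tends to zero by Lemma \ref{lem:slow}. The coefficient coming from $e_{k-j}$ is slow and independent of $z$, and $\mathbf b'_j=\mathbf b_j+O(\epsilon^{1/2})$ when $a_j=0$. So this term is removed, up to $o(1)$, by subtracting a multiple of $\mathbf b'_j$ from $\mathbf b'_k$. Therefore $V^{\rm GW}(\epsilon z)\to V_f$.

\emph{The limit.} By \eqref{eq:hom} and \eqref{eq:ylim}, we have $\epsilon^{2g-2}F_g(\yy,V^{\rm GW})\to n^{g-1}\PP_g(\gamma)$. The numbers $\epsilon^{-1/n}\lambda_i$ have distinct non-zero limits, so $N_{g,0}\to0$. Hence \eqref{eq:Fg} gives
\[
\sum_\mm\Delta^{2g-2+|\mm|}\mathcal F_{g,\mm}\,\gamma^\mm\longrightarrow n^{g-1}\PP_g(\gamma)
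\]
for generic $\gamma$. By interpolation, $\PP_g$ is a polynomial of the stated weight and the coefficients converge.

\emph{The top coefficient.} Let $t=\epsilon^2\to0$ in $\mathfrak F_g(t,\gamma)=t^{2-2g}\PP_g(\gamma/t)$, with $\gamma$ fixed and generic. Two critical points of $f$ are of order $\epsilon$. At these points, $\epsilon^{1/2-j}[j](\epsilon z)$ converges to $[j]$ for the function $\gamma_2v-1/v$. The other critical points have distinct non-zero limits. Let $\varpi(v)$ be the monic polynomial of degree $n-2$ which vanishes at them, and let $j_0\in\{0,-\frac12\}$ be the least index in $V_f$. Consider the following vectors of $V_f(\epsilon z)$:
\[
\epsilon^{1/2-j}A(\varpi v^j\,dv/v)(\epsilon z)\quad(j=j_0,j_0+1),\qquad[j](\epsilon z)\quad(j_0+2\leq j\leq j_0+n-1).
\]
The first two are $O(\epsilon^{1/2})$ at the zeros of $\varpi$. The others tend to zero at the two small critical points, and to a rescaled Vandermonde matrix at the zeros of $\varpi$. So $V_f(\epsilon z)\to V_{\gamma_2v-1/v}\oplus\C^{n-2}$. As at the end of the proof of Theorem \ref{thm:toric}, equations \eqref{eq:hom} and \eqref{eq:r2} give
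\[
t^{(\nu+1)(g-1)}\mathfrak F_g(t,\gamma)\to\cc_{n,g}\,\gamma_2^{(\nu-1)(g-1)}.
\]
This identifies the coefficient of the pure power of $\gamma_2$.
\end{proof}

\subsection{Large degree asymptotics}

\begin{thm}\label{thm:degree}
Let $X$ be $\KP$ or $\CnZn$ with $n\geq4$, and let $g\geq2$. For every $\mm$ of weight $(n-3)(g-1)$, as $d\to\infty$,
\[
N_{g,d,\mm}=\left(n^{g-1}\mathsf p_{g,\mm}+o(1)\right)\frac{\chi^\rho\,d^{\rho-1}}{(\rho-1)!}\,Q_c^{-d},\qquad\rho=2g-2+|\mm|.
\]
If $n$ or $g$ is odd, then for fixed $\lambda$,
\[
N_{g,d}=\left(n^{g-1}\cc_{n,g}\,e_2^{(n-3)(g-1)/2}+o(1)\right)\frac{\chi^\rho\,d^{\rho-1}}{(\rho-1)!}\,Q_c^{-d},\qquad\rho=\frac{(n+1)(g-1)}2.
\]
\end{thm}

\begin{proof}
The function $\mathcal F_{g,\mm}$ is holomorphic on $\mathfrak D$. By Lemma \ref{lem:disc} and Theorem \ref{thm:scaling}, it equals $(n^{g-1}\mathsf p_{g,\mm}+o(1))\chi^\rho(1-Q/Q_c)^{-\rho}$ as $Q\to Q_c$. The transfer theorem \cite[Theorem VI.3]{FS} gives the first formula. The second follows because the pure power of $e_2$ is the unique monomial with the largest $|\mm|$.
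\end{proof}

\section{The universal constants}\label{sec:const}

\subsection{Odd case}
For $n=3$ and $r=2$, the curve \eqref{eq:curve} is the spectral curve of the Gaussian matrix model, whose free energy is $B_{2g}/(2g(2g-2))$. Now let $n\geq5$ be odd, so that $\nu\geq2$ is an integer.

Let $\Theta^\nu_{g,m}$ be the Theta class of \cite{CGG}, defined by a top Chern class on the moduli space of $\nu$-th roots of $\omega_{\log}^{-1}$. For $\nu=2$ it is Norbury's class. It is a cohomological field theory with basis $\mathsf v_1,\ldots,\mathsf v_{\nu-1}$, and $\Theta^\nu_{g,m}(\mathsf v_{a_1},\ldots,\mathsf v_{a_m})$ has degree $((\nu+2)(g-1)+m+\sum a_i)/\nu$.

\begin{thm}\label{thm:odd}
Let $n=2\nu+1\geq5$ and $g\geq2$. Then
\[
\PP_g=\sum_{m\geq1}\frac1{m!}\int_{\Mb_{g,m}}\Theta^\nu_{g,m}\big(T(\psi_1),\ldots,T(\psi_m)\big),\qquad
T(\psi)=\sum_{a=1}^{\nu-1}\big(\gamma_{a+1}\psi+a\,\gamma_{a+\nu+1}\psi^2\big)\mathsf v_a.
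\]
\end{thm}

We use topological recursion on $\mathbb P^1$ with the kernel $dv\,dv'/(v-v')^2$, in the conventions of \cite{ABDKS}. Let $t=1$ and $r=n$. Let $\omega_{g,m}$ be the correlators of the pair $(f,y)$, which have poles only at the zeros of $df$. Let $\omega^\vee_{g,m}$ be those of $(y,f)$, which have poles only at $v=0$. We need three known facts.

\smallskip
(a) By \cite{Ey,DOSS}, topological recursion is given by the graph sum with $\yy=A(dy)$ and the frame spanned by the $A(df/(v-v_i))$, where $v_i$ runs over the zeros of $df$. By \eqref{eq:rel} with $j=0$, this frame is $V_f$. Hence
\[
(2-2g)\PP_g=\sum_i\Res_{v=v_i}\Phi\,\omega_{g,1},\qquad d\Phi=y\,df.
\]

(b) The $x$-$y$ duality \cite[Section 3]{ABDKS} states that
\[
\omega_{g,1}=-[\hbar^{2g}]\sum_{k\geq0}\Big(-d\,\frac1{df}\Big)^k[u^k]\,\frac{dy}{u}\,e^{\mathcal T},
\]
where
\[
\mathcal T=u\big(\mathcal S(u\hbar\partial_y)-1\big)f+\sum_{(g',m)\neq(0,1)}\frac{\hbar^{2g'-2+m}}{m!}\Big(\prod_{i=1}^mu\hbar\,\mathcal S(u\hbar\partial_{y_i})\Big)\frac{\tilde\omega^\vee_{g',m}}{dy_1\cdots dy_m}\bigg|_{\rm diagonal}.
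\]
Here $\mathcal S(u)=2\sinh(u/2)/u$, and $\tilde\omega^\vee=\omega^\vee$ except that $dy_1dy_2/(y_1-y_2)^2$ is subtracted from $\omega^\vee_{0,2}$.

\smallskip
(c) The recursion defining $\omega^\vee$ agrees with the Bouchard-Eynard recursion \cite[Section 5]{ABDKS}. At $\gamma=0$, the curve $(y,f)$ is the $\nu$-Bessel curve. By \cite{CGG}, its correlators are
\[
\omega^{\rm Bes}_{g,m}=\sum_{a_i,k_i}\int_{\Mb_{g,m}}\Theta^\nu_{g,m}(\mathsf v_{a_1},\ldots,\mathsf v_{a_m})\prod_{i=1}^m\psi_i^{k_i}\,a_i(a_i+\nu)\cdots(a_i+k_i\nu)\frac{dv_i}{v_i^{a_i+k_i\nu+1}}.
\]
Turning on $\gamma$ is a dilaton shift (\cite{BBCCN}, and \cite[Section 4.1]{CN} for $\nu=2$). That is, $\omega^\vee_{g,1}$ is the sum over $m\geq0$ of $\omega^{\rm Bes}_{g,m+1}/m!$, paired in $m$ variables with
\[
\Lambda=\sum_{k=2}^n\frac{\gamma_k\,v^{k-1+\nu}}{(k-1)(k-1+\nu)}
\]
by taking residues at $0$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
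We compare the two recursions by moving residues, as in \cite{Ho}. First we estimate (b) at $v=\infty$. Put $M=fy$, and count $u$ as $O(1/f)$. A monomial of $e^{\mathcal T}$ of size $O(Z)$ then contributes $O(MZ)\,dv/v$. The terms of $\mathcal T$ of order $\hbar^{2i}$ coming from $f$ and from $\tilde\omega^\vee_{0,2}$ are $O(M^{-2i})$. The stable $\omega^\vee$ are holomorphic at $\infty$, so their terms of order $u^i$ are $O(M^{-i}v^{-1})$. Since $g\geq2$, every monomial in the coefficient of $\hbar^{2g}$ other than $u\,\omega^\vee_{g,1}/dy$ is $O(M^{-2}v^{-1})$. Thus
\[
\omega_{g,1}+\omega^\vee_{g,1}=O(M^{-1}v^{-2})\,dv.
\]
We may take for $\Phi$ the polynomial given by
\[
\nu\Phi=\frac{v^{\nu-1}}{\nu-1}+\sum_{k=2}^n\frac{\gamma_k\,v^{k-1+\nu}}{k-1+\nu}.
\]
It is $O(M)$, so $\Phi(\omega_{g,1}+\omega^\vee_{g,1})$ has no residue at $\infty$. By (a) and the residue theorem,
\begin{equation}\label{eq:res}
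(2g-2)\PP_g=\Res_{v=0}\Phi\,\omega^\vee_{g,1}.
\end{equation}

Let $\mathcal G$ be the right-hand side of the theorem. By the degree formula, it has weight $(n-3)(g-1)$. Pairing with $\Lambda$ in (c) inserts $T(\psi)$. So the term of $\nu\Phi$ containing $\gamma_k$ contributes $(k-1)\gamma_k\,\partial\mathcal G/\partial\gamma_k$ to the residue. The first term of $\nu\Phi$ inserts $\mathsf v_{\nu-1}$. By the modified unit axiom of \cite{CGG}, this multiplies an $m$-point integral by $2g-2+m$, and the integral with $m=0$ vanishes for degree reasons. Therefore
\[
\nu\Res_{v=0}\Phi\,\omega^\vee_{g,1}=(2g-2)\mathcal G+\sum_kk\gamma_k\frac{\partial\mathcal G}{\partial\gamma_k}=(n-1)(g-1)\,\mathcal G.
\]
Comparing with \eqref{eq:res} gives $\PP_g=\mathcal G$.
\end{proof}

\begin{rem}
In the specialization used in \cite{GT}, only $e_n$ is non-zero, and the series $L^n$ of that paper is a multiple of $1/\Delta$. Theorem \ref{thm:scaling} then gives $\mathcal F_g=O(L^{3(n-1)(g-1)})$. For odd $n\geq5$ the leading coefficient vanishes, since $\gamma_n$ does not occur in $T$. So the Theta class is seen only when the equivariant parameters are allowed to vary.
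\end{rem}

\begin{cor}\label{cor:TW}
For $n=5$, the polynomial $\PP_g$ is the genus $g$ Br\'ezin-Gross-Witten free energy at $t_1=\gamma_2$, $t_2=\gamma_4$, with all other times zero. The numbers $\cc_{5,g}$ are positive, and as $t\to+\infty$,
\[
\log F_{\rm TW}(-t)\sim-\frac{t^3}{12}-\frac{\log t}8+\mathrm{const}+\sum_{g\geq2}2^{g-1}\cc_{5,g}\,t^{3-3g}.
\]
In particular, $\cc_{5,2}=3/128$ and $\cc_{5,3}=63/1024$.
\end{cor}

\begin{proof}
The descendant potential of $\Theta^2$ is the Br\'ezin-Gross-Witten tau function of the KdV hierarchy \cite{CGG}. This gives the first assertion. Keep only $t_0=1-t$ and $t_1$. By Theorem \ref{thm:scaling} and the modified unit axiom, the logarithm of the tau function is
\[
-\tfrac18\log t+\sum_{g\geq2}\cc_{5,g}\,t_1^{g-1}t^{3-3g}.
\]
Its second derivative $U$ in $t$ satisfies the KdV equation $\partial_{t_1}U=-UU'-U'''/12$. It also satisfies $3t_1\partial_{t_1}U=-tU'-2U$. At $t_1=2$, these give
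\[
\tfrac12U'''+6UU'=tU'+2U.
\]
For $U=\sum_{g\geq1}u_gt^{1-3g}$, this is the recursion
\[
(3g-3)u_g=\tfrac12(3g-4)(3g-3)(3g-2)\,u_{g-1}+6\sum_{k=1}^{g-1}(3k-1)\,u_ku_{g-k}.
\]
It determines $U$ from $u_1=1/8$ and shows that all $u_g$ are positive.

By \cite{TW}, we have $\frac{d^2}{dt^2}\log F_{\rm TW}(-t)=-\mathsf q^2$, where $\mathsf q$ is the Hastings-McLeod solution of the Painlev\'e II equation $\mathsf q''=2\mathsf q^3-t\mathsf q$. The function $t/2-\mathsf q^2$ satisfies the same third order equation as $U$. It has an asymptotic expansion of the same form with leading term $1/(8t^2)$, so this expansion is $U$. Integrating twice and using the known leading terms of $\log F_{\rm TW}$ \cite{BBD} finishes the proof.
\end{proof}

\subsection{Even case}

\begin{thm}\label{thm:even}
Let $n\geq4$ be even, and define $s_k$ by $\sum s_kz^k=-\log\mathcal K_\nu(z)$. Then $\cc_{n,g}=0$ for even $g$. For odd $g$,
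\[
\cc_{n,g}=(-1)^{(g-1)/2}\,2^{3-2g}\int_{\Mb_g}\exp\Big(\sum_{k\geq1}s_k\kappa_k\Big).
\]
For $n=4$ and odd $g$, the integral is the positive number $\langle\tau_2^{3g-3}\rangle_g/(3g-3)!$.
\end{thm}

\begin{proof}
Since $V_f=\C^2$, only the graph without edges contributes, once for each label. We have $v_\pm=\pm\sqrt{-1}$ and $[\nu]_\pm(0)^2=(-1)^{n/2-1}/2$. By \eqref{eq:bessel} and \eqref{eq:hom}, the two labels contribute the integral multiplied by
\[
\big((-1)^{n/2-1}\,2\big)^{g-1}\big(\pm2\sqrt{-1}\big)^{3-3g}.
\]
Adding them gives the formula. For $n=4$ we have $\mathcal K_{3/2}=1+z$, which corresponds to the translation by $-\psi^2$.
\end{proof}

The numbers $\langle\tau_2^{3g-3}\rangle_g/(3g-3)!$ are the coefficients of the Painlev\'e I free energy \cite{IZ}. For general even $n$, write $v=v_+e^\varphi$. Then $f$ is proportional to $\cosh\varphi$, and the odd part of $y$ is proportional to $\sinh\nu\varphi$. This is the spectral curve of the $(2,n-1)$ minimal string \cite{SS}.

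\subsection{Large dimension}
The minimal strings are known to approach Weil-Petersson geometry \cite{SSS}. The same limit exists here for both parities of $n$.

\begin{prop}\label{prop:WP}
Fix $g\geq2$, and let $n\to\infty$ with $\nu(g-1)\in\mathbb Z$. Then
\[
\cc_{n,g}\sim(-1)^{\nu(g-1)}\,2^g\Big(\frac{n-1}4\Big)^{6g-6}\int_{\Mb_g}\frac{\kappa_1^{3g-3}}{(3g-3)!}.
\]
\end{prop}

\begin{proof}
Replace $z$ by $z/\nu^2$ and use \eqref{eq:hom}. The frame $V_{v-1/v}$ depends only on the parity of $n$, so the edge terms tend to zero. By \eqref{eq:bessel}, $\mathcal K_\nu(z/\nu^2)\to e^{z/2}$. So to leading order, the label $\pm$ contributes the integral multiplied by
\[
\big(2v_\pm^{1-2\nu}\big)^{g-1}\big(-\nu^2/4v_\pm\big)^{3g-3}=(-1)^{\nu(g-1)}\,2^{g-1}(\nu/2)^{6g-6}.\qedhere
\]
\end{proof}

Suppose that $n$ or $g$ is odd. We have shown that $\cc_{n,g}\neq0$ when $n\leq5$, and when $n$ is large compared with $g$. In these cases the pole order in Theorem \ref{thm:toric} is exact, and so is the growth rate in Theorem \ref{thm:degree} for $e_2\neq0$. We have not proved non-vanishing in the remaining cases.

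\end{document}
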